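\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nb}{\overline n}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{{\rm Lip}}

\title[Asymptotic normality of random complex zeroes]
{Asymptotic normality of random complex zeroes:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the Gaussian Entire Function, and let $\sigma(R,h)$ be the standard deviation of
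\[
n(R,h)=\sum_{a\colon F(a)=0}h\Bigl(\frac aR\Bigr).
\]
Nazarov and Sodin proved that $n(R,h)$ is asymptotically normal if $h\in C_0^\alpha$ and $\sigma(R,h)>R^{-\alpha+\varepsilon}$. We give a short self-contained proof, based on one estimate for the cumulants. It needs neither the correlation functions of the zeroes nor an approximation of $F$ by independent entire functions. The same argument shows that the condition $R^\alpha\sigma(R,h)\to\infty$ suffices, and that no condition is needed when $h\in C_0^1$. This answers two questions of Nazarov and Sodin.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
Let $\zeta_0,\zeta_1,\dots$ be independent standard complex Gaussian random variables, each with density $\frac1\pi e^{-|\zeta|^2}$. The series
\[
F(z)=\sum_{k=0}^\infty\zeta_k\frac{z^k}{\sqrt{k!}}
\]
is called the Gaussian Entire Function. With a real-valued compactly supported function $h\not\equiv0$ we associate the linear statistics of its zeroes and their standard deviations,
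\[
n(R,h)=\sum_{a\colon F(a)=0}h\Bigl(\frac aR\Bigr),\qquad \sigma(R,h)=\sqrt{\Var n(R,h)}\,.
\]
We call $n(R,h)$ \emph{asymptotically normal} if the law of $\bigl(n(R,h)-\Ex n(R,h)\bigr)/\sigma(R,h)$ tends to the standard normal law as $R\to\infty$.

\subsection{Normality of fluctuations}
For $0<\beta\le1$, let $\Lip_\beta$ be the space of functions on the plane with finite norm
\[
\|f\|_{\Lip_\beta}=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta}\,.
\]
As usual, $C^\alpha$ is the H\"older class of order $\alpha>0$, and the subscript $0$ indicates compact support. Our aim is a simple proof of the following result \cite[Theorem~1.2]{NS}.

\begin{theorem}[Nazarov and Sodin]\label{thm_NS}
Let $\alpha,\varepsilon>0$ and $h\in C_0^\alpha$. If $\sigma(R,h)>R^{-\alpha+\varepsilon}$ for all large $R$, then $n(R,h)$ is asymptotically normal.
\end{theorem}

The proof gives a stronger statement.

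\begin{theorem}\label{thm_main}
Let $h\not\equiv0$ have compact support. Then $n(R,h)$ is asymptotically normal in each of the following cases:

\smallskip\par\noindent{\rm (i)} $h\in\Lip_\alpha$ with $0<\alpha\le1$, and $R^\alpha\sigma(R,h)\to\infty$;

\smallskip\par\noindent{\rm (ii)} $h$ is continuously differentiable.
\end{theorem}

Theorem~\ref{thm_NS} is contained in (i) when $\alpha\le1$, and in (ii) when $\alpha>1$. Both (i) and (ii) were posed as questions in \cite[Section~1.4]{NS}, and we know of no earlier answers. For each $\alpha<1$, there is a function $h\in C_0^\alpha$ for which $R^\alpha\sigma(R,h)$ has a finite positive limit and normality fails \cite[Section~5.2]{NS}. Thus the growth condition in (i) is sharp. For $\alpha=1$, there is no such example:

\begin{corollary}\label{cor_Lip}
For every compactly supported Lipschitz function $h\not\equiv0$, the statistics $n(R,h)$ are asymptotically normal.
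\end{corollary}

\subsection{Comparing with earlier proofs}
For $h\in C_0^2$, asymptotic normality is due to Sodin and Tsirelson \cite{ST}, who computed the moments by means of diagrams. The proof of Theorem~\ref{thm_NS} in \cite{NS} follows Bernstein's method. There, the low and high frequencies of $h$ are treated separately, the plane is cut into squares and corridors, and the logarithm in $\log|F|$ is truncated. The main tool is a coupling theorem that approximates $F$, uniformly on all the squares at once, by independent copies of $F$.

Another route goes through the $k$-point correlation functions of the zeroes. Nazarov and Sodin \cite{NS2} proved that these functions cluster, and deduced normality for bounded $h$ when the variance grows at least as a positive power of $R$. To reach decaying variances, Krishnapur and Yogeshwaran \cite{KY} proved a central limit theorem for H\"older statistics of point processes whose truncated correlation functions obey certain sum rules. Zhu and Guo \cite{ZG} recently verified these rules for the zeroes of $F$. This route rests on the clustering theorem of \cite{NS2}, hence on the Kac--Rice formula and on uniform estimates for nearly degenerate covariance matrices.

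We use none of these results. Our only decoupling step concerns the values of $F$ at a fixed finite number of points, and it works even when their covariance matrix is singular.

\subsection{Idea of the proof of Theorem~\ref{thm_main}}
Let $U=\log|F|-\Ex\log|F|$ and $\phi=h(\cdot/R)$. We solve the equation $g-\Delta g=\Delta\phi$ and write the centered linear statistic as
\[
X(g)=\frac1{2\pi}\int U\,(g-\Delta g)\,.
\]
The function $g$ is small in a H\"older norm, and its $L^2$-norm is at most a constant times $\sigma(R,h)$. We cut $g$ into pieces $g_j$ supported in unit disks. Since the counting measure of zeroes is positive, $X(g_j)$ is controlled by $\|g_j\|_\infty$. So we may mollify the pieces, and the Gaussian decay of the joint cumulants of $U$ passes to those of the $X(g_j)$. Summing up, we find that all normalized cumulants of sufficiently high order tend to zero. By a lemma of Janson \cite{Janson}, this is enough.

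The passage from $\phi$ to $g$ is a variant of the frequency splitting in \cite{NS}, with the kernel chosen so that one function describes both parts. Deducing normality from the decay of joint cumulants is classical; see \cite{MY,NS2}. Cumulants of the random potential also appear in \cite[Example~4.9]{KY} and, for random polynomials, in the work of Michelen and Yakir \cite{MiY}.

\subsection*{Notation}
Integrals with no indicated domain are taken over $\C=\R^2$ with respect to area, and $\widehat f(\la)=\int f(x)e^{-{\rm i}\langle\la,x\rangle}\dd x$. For a random variable $X$, we put $\|X\|_p=(\Ex|X|^p)^{1/p}$. The positive constants $c,c_1$ and the constants implied by $\lesssim$ depend at most on the parameters $p$ and $\beta$. We fix a smooth function $\chi\ge0$ supported in the unit disk with $\int\chi=1$, and put $\chi_\delta=\delta^{-2}\chi(\cdot/\delta)$.

\section{The random potential and the variance}

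\subsection{The random potential}
The values of $F^*(z)=F(z)e^{-|z|^2/2}$ are standard complex Gaussians, and
\begin{equation}\label{eq_corr}
\bigl|\Ex\bigl\{F^*(z)\overline{F^*(w)}\bigr\}\bigr|=e^{-|z-w|^2/2}.
\end{equation}
Hence $U(z)=\log|F^*(z)|-\Ex\log|\zeta_0|$ has mean zero, and its moments are finite and independent of $z$. By Minkowski's inequality,
\begin{equation}\label{eq_Mink}
\Bigl\|\int Uf\Bigr\|_p\lesssim\|f\|_{L^1},\qquad 1\le p<\infty.
\end{equation}
For a continuous compactly supported $\phi$, put $n(\phi)=\sum_{F(a)=0}\phi(a)$ and $\nb(\phi)=n(\phi)-\frac1\pi\int\phi$. Since $\Delta U=2\pi\sum_{F(a)=0}\delta_a-2$ in the sense of distributions,
\begin{equation}\label{eq_Green}
\nb(\phi)=\frac1{2\pi}\int U\Delta\phi,\qquad\phi\in C_0^\infty.
\end{equation}

\begin{lemma}\label{lem_local}
If $\phi$ is continuous and supported in a disk of radius $r$, then $\|\nb(\phi)\|_p\le C(p,r)\|\phi\|_\infty$ for $1\le p<\infty$.
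\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_local}]
Take a non-negative $\psi\in C_0^\infty$ equal to $1$ on the disk; up to a translation, it can be chosen to depend only on $r$. Then
\[
|\nb(\phi)|\le\|\phi\|_\infty\Bigl(n(\psi)+\frac1\pi\int\psi\Bigr)
=\|\phi\|_\infty\Bigl(\frac1{2\pi}\int U\Delta\psi+\frac2\pi\int\psi\Bigr),
\]
and \eqref{eq_Mink} applies.
\end{proof}

In particular, for every continuous compactly supported $\phi$ and every $p<\infty$,
\begin{equation}\label{eq_approx}
\|\nb(\phi*\chi_\delta)-\nb(\phi)\|_p\to0,\qquad\delta\to0.
\end{equation}

\subsection{The variance}
Let $G(x)=\int_0^\infty(4\pi t)^{-1}e^{-t-|x|^2/(4t)}\dd t$. This is an even probability density with finite second moment, and $\widehat G(\la)=(1+|\la|^2)^{-1}$. Define
\[
T\phi=G*\phi-\phi,\qquad\text{so that}\qquad
\widehat{T\phi}(\la)=-\frac{|\la|^2}{1+|\la|^2}\,\widehat\phi(\la).
\]
If $\phi\in C_0^\infty$, then $g=T\phi$ is a Schwartz function and $g-\Delta g=\Delta\phi$.

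The identity in the next lemma is known \cite[Theorem~1.1]{NS}, and so is the covariance of $U$ behind it \cite[Lemma~3.3]{SZ}. We include a derivation; the same use of Frullani's integral is found in \cite[Appendix~A]{ZG}.

\begin{lemma}\label{lem_var}
Let $S(\la)=\frac1{64\pi^3}\sum_{k\ge1}k^{-3}e^{-|\la|^2/(4k)}$. For every continuous compactly supported $\phi$,
\[
\Var n(\phi)=\int|\widehat\phi(\la)|^2|\la|^4S(\la)\dd\la\ \gtrsim\ \|T\phi\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_var}]
Put $A=|F^*(z)|^2$, $B=|F^*(w)|^2$ and $q=e^{-|z-w|^2}$. Gaussian integration gives $\Ex e^{-sA-tB}=\bigl((1+s)(1+t)-qst\bigr)^{-1}$ for $s,t\ge0$. In Frullani's formula $\log A=\int_0^\infty(e^{-s}-e^{-sA})\frac{{\rm d}s}s$, the integrand does not change sign. So Fubini's theorem applies, and
\begin{align*}
4\,\Ex\{U(z)U(w)\}
&=\int_0^\infty\!\!\int_0^\infty\Cov\bigl(e^{-sA},e^{-tB}\bigr)\frac{{\rm d}s\dd t}{st}\\
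&=\sum_{k\ge1}q^k\Bigl(\int_0^\infty\frac{s^{k-1}\dd s}{(1+s)^{k+1}}\Bigr)^2
=\sum_{k\ge1}\frac{e^{-k|z-w|^2}}{k^2}\,.
\end{align*}
Together with \eqref{eq_Green} and Plancherel's theorem, this gives the identity for smooth $\phi$. The general case follows from \eqref{eq_approx} and Fatou's lemma, since $|\widehat{\chi_\delta}|\le1$ and $\widehat{\chi_\delta}\to1$ pointwise. Keeping only the terms with $k\ge1+|\la|^2$, we see that $S(\la)\gtrsim(1+|\la|^2)^{-2}$, which gives the inequality.
\end{proof}

Taking $\phi=h(\cdot/R)$, we get
\begin{equation}\label{eq_scaled}
R^2\sigma(R,h)^2=\int|\widehat h(\la)|^2|\la|^4S(\la/R)\dd\la.
\end{equation}
Thus $R\,\sigma(R,h)$ is a positive non-decreasing function of $R$.

\section{Almost independence at finitely many points}

The joint cumulant of $p\ge2$ real random variables with finite $p$-th moments is
\[
\kappa(X_1,\dots,X_p)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\Ex\prod_{i\in B}X_i\,,
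\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,p\}$. We write $\kappa_p(X)=\kappa(X,\dots,X)$. Recall that $\kappa$ is multilinear, is unchanged when constants are added to the $X_i$, and vanishes if the $X_i$ split into two non-empty groups independent of each other. By H\"older's inequality,
\begin{equation}\label{eq_Holder}
|\kappa(X_1,\dots,X_p)|\lesssim\prod_i\|X_i\|_p\,.
\end{equation}
Changing one argument at a time, we deduce that if all $\|X_i\|_p,\|Y_i\|_p\lesssim1$, then
\begin{equation}\label{eq_stable}
|\kappa(X_1,\dots,X_p)-\kappa(Y_1,\dots,Y_p)|\lesssim\max_i\|X_i-Y_i\|_p\,.
\end{equation}

The next lemma takes the place of the coupling theorem \cite[Theorem~3.1]{NS}. As there, we perturb a covariance matrix, but ours has fixed size.

\begin{lemma}\label{lem_decay}
If the set $\{z_1,\dots,z_p\}\subset\C$ has diameter $d$, then
\[
|\kappa(U(z_1),\dots,U(z_p))|\lesssim e^{-cd^2}.
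\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_decay}]
Project the points to a line through two of them at distance $d$, and cut at the largest gap. This splits the indices into non-empty sets $I$ and $J$ with $|z_i-z_j|\ge d/p$ for $i\in I$, $j\in J$. Let $\Gamma$ be the covariance matrix of the vector $(F^*(z_i))_{i\le p}$, and let $\Gamma'$ be obtained from it by replacing the entries in $I\times J$ and $J\times I$ by zeroes. Both matrices are non-negative definite with unit diagonal. By \eqref{eq_corr}, in the operator norm,
\[
\|\Gamma-\Gamma'\|\le\eta^2,\qquad\text{where }\ \eta=\sqrt p\,e^{-d^2/(4p^2)}.
\]
Thus $\Gamma\le\Gamma'+\eta^2\le(\sqrt{\Gamma'}+\eta)^2$. The matrix square root is monotone, so $\sqrt\Gamma\le\sqrt{\Gamma'}+\eta$. By symmetry, $\|\sqrt\Gamma-\sqrt{\Gamma'}\|\le\eta$.

Put $\xi=\sqrt\Gamma\,\zeta$ and $\xi'=\sqrt{\Gamma'}\,\zeta$, where $\zeta$ is a standard Gaussian vector in $\C^p$. All $\xi_i$ and $\xi_i'$ are standard complex Gaussians, and $\xi_i-\xi_i'$ is Gaussian with variance at most $\eta^2$. Using the inequality $\log(1+t)\le p\,t^{1/p}$, $t\ge0$, and then H\"older's inequality, we obtain
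\begin{align*}
\Ex\bigl|\log|\xi_i|-\log|\xi_i'|\bigr|^p
&\le p^p\,\Ex\Bigl\{|\xi_i-\xi_i'|\Bigl(\frac1{|\xi_i|}+\frac1{|\xi_i'|}\Bigr)\Bigr\}\\
&\le2p^p\,\|\xi_i-\xi_i'\|_3\,\|1/\zeta_0\|_{3/2}\lesssim\eta.
\end{align*}
The joint cumulant of the variables $\log|\xi_i|$ is the one we are estimating. That of the variables $\log|\xi_i'|$ is zero, because $(\xi_i')_{i\in I}$ and $(\xi_j')_{j\in J}$ are independent. By \eqref{eq_stable}, the former is $\lesssim\eta^{1/p}$ in absolute value.
\end{proof}

\section{Asymptotic normality. Proof of Theorem~\ref{thm_main}}

\subsection{The $p$-th cumulant estimate}

\begin{proposition}\label{prop_cum}
Let $0<\beta\le1$, and let $p\ge4+4/\beta$ be an integer. For every compactly supported $\phi\in\Lip_\beta$,
\[
|\kappa_p(n(\phi))|\lesssim\|T\phi\|_{\Lip_\beta}^{p-2}\,\Var n(\phi).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop_cum}]
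Convolution with $\chi_\delta$ commutes with $T$ and does not increase the $\Lip_\beta$-norm. So, by \eqref{eq_approx}, we may assume that $\phi\in C_0^\infty$. Put $g=T\phi$. By homogeneity, we may also assume that $\|g\|_{\Lip_\beta}=1$.

For a Schwartz function $f$, let
\[
X(f)=\frac1{2\pi}\int U\,(f-\Delta f).
\]
By \eqref{eq_Green}, we have $\nb(\phi)=X(g)$, and $X(f)=\frac1{2\pi}\int Uf-\nb(f)$ for $f\in C_0^\infty$. Hence \eqref{eq_Mink} and Lemma~\ref{lem_local} give
\begin{equation}\label{eq_X}
\|X(f)\|_p\lesssim\|f\|_\infty\quad\text{for smooth $f$ supported in a disk of radius $2$.}
\end{equation}

Fix a smooth $\theta\ge0$ supported in the unit disk with $\sum_{j\in\Z^2}\theta(\cdot-j)=1$. Put $g_j=g\,\theta(\cdot-j)$ and $a_j=\|g_j\|_\infty$. Then $a_j\le1$ and $\|g_j\|_{\Lip_\beta}\lesssim1$. Since $g$ is a Schwartz function, \eqref{eq_Mink} shows that $X(g)=\sum_jX(g_j)$ with $\sum_j\|X(g_j)\|_p<\infty$. Therefore,
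\[
\kappa_p(n(\phi))=\sum_{j_1,\dots,j_p\in\Z^2}\kappa\bigl(X(g_{j_1}),\dots,X(g_{j_p})\bigr).
\]
Let $K$ be one term of this sum, and let $d$ be the diameter of $\{j_1,\dots,j_p\}$. We bound $K$ in two ways. First, by \eqref{eq_Holder} and \eqref{eq_X},
\begin{equation}\label{eq_first}
|K|\lesssim\max_i a_{j_i}^p\,.
\end{equation}

Second, let $0<\delta\le1$ and $f_i=g_{j_i}*\chi_\delta$. The function $f_i$ is supported in the disk of radius $2$ centered at $j_i$, and
\[
\|f_i\|_\infty\le1,\qquad\|f_i-g_{j_i}\|_\infty\lesssim\delta^\beta,\qquad\|f_i-\Delta f_i\|_\infty\lesssim\delta^{-2}.
\]
By \eqref{eq_stable} and \eqref{eq_X}, $K$ differs by $\lesssim\delta^\beta$ from
\[
\kappa\bigl(X(f_1),\dots,X(f_p)\bigr)
=\int_{\C^p}\kappa\bigl(U(z_1),\dots,U(z_p)\bigr)\prod_{i=1}^p\frac{(f_i-\Delta f_i)(z_i)}{2\pi}\dd z_i\,.
\]
On the support of the integrand, the squared diameter of $\{z_1,\dots,z_p\}$ is at least $(d-4)_+^2\ge\frac12d^2-16$. So Lemma~\ref{lem_decay} yields $|K|\lesssim\delta^\beta+\delta^{-2p}e^{-cd^2/2}$. Choosing $\delta$ so that the two terms are equal, we get
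\begin{equation}\label{eq_second}
|K|\lesssim e^{-2c_1d^2}.
\end{equation}

The geometric mean of \eqref{eq_first} and \eqref{eq_second} gives $|K|\lesssim e^{-c_1d^2}\sum_ia_{j_i}^{p/2}$. When one index $j_i$ is fixed, the sum of $e^{-c_1d^2}$ over the others is $\lesssim1$, since only $\lesssim(1+r)^{2p-2}$ choices have $d\le r$. Thus,
\[
|\kappa_p(n(\phi))|\lesssim\sum_ja_j^{p/2}\le\sum_ja_j^{2+2/\beta}.
\]
By H\"older continuity, $|g_j|\ge\frac12a_j$ on a disk of radius $\gtrsim a_j^{1/\beta}$, whence $a_j^{2+2/\beta}\lesssim\|g_j\|_{L^2}^2$. Finally, $\sum_j\|g_j\|_{L^2}^2\le\|g\|_{L^2}^2\lesssim\Var n(\phi)$ by Lemma~\ref{lem_var}.
\end{proof}

\subsection{Probabilistic lemma}
The cumulants of low order need not be estimated. This was observed by Janson \cite[Theorem~1]{Janson} as a consequence of a theorem of Marcinkiewicz \cite{Marc}. We recall the standard argument for completeness.

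\begin{lemma}[Janson]\label{lem_prob}
Let $Y_N$ be real random variables with finite moments, mean $0$ and variance $1$. Suppose that there is an integer $m\ge2$ such that $\kappa_p(Y_N)\to0$ for every $p>m$. Then the law of $Y_N$ tends to the standard normal law.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_prob}]
Put $s_N=\max_{2\le p\le m}|\kappa_p(Y_N)|^{1/p}\ge1$. Each cumulant, and hence each moment, of $Y_N/s_N$ is bounded in $N$. So every subsequence has a further subsequence along which $Y_N/s_N$ converges to some $Y$, in law and with all moments. The cumulants $b_p$ of $Y$ vanish for $p=1$ and for $p>m$, and $\max_p|b_p|=1$. Thus $P(z)=\sum_pb_pz^p/p!$ is a polynomial of some degree $k\ge2$. The moments of $Y$ are the derivatives at $0$ of the entire function $e^P$, so $\Ex e^{zY}=e^{P(z)}$ for all $z\in\C$. Consequently, $\operatorname{Re}P(z)\le P(\operatorname{Re}z)$. Letting $z=re^{{\rm i}t}$ and $r\to\infty$, we get
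\[
b_k\cos kt\le b_k\cos^kt,\qquad t\in\R.
\]
For $k\ge3$, this fails at $t=2\pi/k$ if $b_k>0$, and at $t=\pi/k$ if $b_k<0$. Hence $k=2$ and $\lim s_N^{-2}=b_2=1$. So $Y$ is standard normal, and $Y_N\to Y$ in law along the chosen subsequence. This proves the lemma.
\end{proof}

\subsection{End of the proof}
Let $R\ge1$ and $\phi=h(\cdot/R)$. By Proposition~\ref{prop_cum},
\[
\Bigl|\kappa_p\Bigl(\frac{n(R,h)-\Ex n(R,h)}{\sigma(R,h)}\Bigr)\Bigr|
\lesssim\Bigl(\frac{\|T\phi\|_{\Lip_\beta}}{\sigma(R,h)}\Bigr)^{p-2},\qquad p\ge4+\frac4\beta\,,
\]
whenever $h\in\Lip_\beta$. In view of Lemma~\ref{lem_prob}, it remains to find $\beta$ such that $\|T\phi\|_{\Lip_\beta}=o(\sigma(R,h))$. Note that
\begin{equation}\label{eq_T}
T\phi(x)=\int\bigl[\phi(x+y)-\phi(x)\bigr]G(y)\dd y.
\end{equation}

In case (i), take $\beta=\alpha$. The H\"older constant of $\phi$ is $O(R^{-\alpha})$, and that of $T\phi$ is at most twice as large. By \eqref{eq_T}, also $\|T\phi\|_\infty=O(R^{-\alpha})$. Hence $\|T\phi\|_{\Lip_\alpha}=O(R^{-\alpha})=o(\sigma(R,h))$.

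In case (ii), take $\beta=1$, and let $\omega$ be the modulus of continuity of $\nabla h$. Since $G$ is even, we may subtract $\langle\nabla\phi(x),y\rangle$ from the bracket in \eqref{eq_T}. We may also differentiate \eqref{eq_T} in $x$. This gives
\[
\|T\phi\|_\infty+\|\nabla T\phi\|_\infty\le\frac1R\int(|y|+1)\,\omega\Bigl(\frac{|y|}R\Bigr)G(y)\dd y=o\Bigl(\frac1R\Bigr)
\]
by dominated convergence. On the other hand, $\sigma(R,h)\ge\sigma(1,h)/R$ with $\sigma(1,h)>0$, by \eqref{eq_scaled}. Theorem~\ref{thm_main} is proved, and with it Theorem~\ref{thm_NS}. \hfill$\Box$

\section{Lipschitz test-functions}

\begin{proof}[Proof of Corollary~\ref{cor_Lip}]
If the non-decreasing function $R\,\sigma(R,h)$ is unbounded, we apply case (i) of Theorem~\ref{thm_main} with $\alpha=1$. Otherwise, \eqref{eq_scaled} and monotone convergence show that $\int|\widehat h|^2|\la|^4<\infty$. Put $h_\delta=h*\chi_\delta$. By \eqref{eq_scaled} and dominated convergence,
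\[
\sup_{R\ge1}\frac{\sigma(R,h-h_\delta)^2}{\sigma(R,h)^2}
\le\frac{S(0)}{\sigma(1,h)^2}\int|\widehat h(\la)|^2\,|1-\widehat\chi(\delta\la)|^2\,|\la|^4\dd\la\to0,\qquad\delta\to0.
\]
The mean square distance between the normalized linear statistics of $h$ and of $h_\delta$ is at most $2\sigma(R,h-h_\delta)/\sigma(R,h)$, so it tends to zero uniformly in $R\ge1$. Since each $n(R,h_\delta)$ is asymptotically normal by case (ii), so is $n(R,h)$.
\end{proof}

\end{document}
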